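\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\oR}{\overline{R}}
\newcommand{\of}{\overline{\mathrm{f}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\ra}{\triangleright}
\newcommand{\RA}{\blacktriangleright}
\newcommand{\oA}{\otimes_A}

\title{\bf Sums of noncommutative connections\\ and their twist deformation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

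\begin{document}
\maketitle

\begin{abstract}
Over an algebra that is commutative up to the braiding of a quasitriangular Hopf algebra $H$, arbitrary connections can be added to give a connection on a tensor product module. Aschieri and Schenkel constructed this sum, showed that it is associative and commutes with Drinfeld twists, and extended it to the tensor algebra of a module and its dual. We give a short, self-contained proof of their theorem. The braiding exchanges the two summands, so that one application of the Leibniz rule shows that the sum is both well defined and a connection. A linear map on a module $V$ is the same as an equivariant map on $H\otimes V$, and a twist leaves the latter unchanged. This replaces the computations with the twist.
\end{abstract}

\tableofcontents

\section{Introduction}

When a Hopf algebra $H$ acts on an algebra $A$, a Drinfeld twist of $H$ deforms $A$ together with its equivariant modules \cite{Dr,GZ}. Equivariant maps pass through this deformation unchanged. Connections are usually not equivariant, and this causes two difficulties. One has to find a way of deforming them. One also has to find a way of combining them on tensor products, because the formula for bimodule connections \cite{Mourad,DVM} does not apply.

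\subsubsection*{Connections on quasi-commutative bimodules}

Aschieri and Schenkel \cite{AS} resolved both difficulties. Let $(H,\RR)$ be quasitriangular, and let $A$ and its differential calculus be quasi-commutative. Let $V$ be a right module and $W$ a quasi-commutative bimodule, with arbitrary right connections $\nabla_V$ and $\nabla_W$. Their main theorem has the following three parts.

\smallskip\noindent
{\it i\/}) The formula
\begin{equation}\label{intro}
(\nabla_V\oplus_\RR\nabla_W)(v\oA w)=(\id\otimes\sigma_W)(\nabla_Vv\oA w)+(\oR^\alpha\ra v)\oA(\oR_\alpha\RA\nabla_W)(w)~,
\end{equation}
in which $\sigma_W$ braids a one-form past $W$, defines a connection on $V\oA W$, and this sum is associative \cite[Theorems 6.9, 6.10]{AS}. These are Theorems \ref{sum} and \ref{assoc} below.

\smallskip\noindent
{\it ii\/}) A twist induces an isomorphism between the affine spaces of undeformed and deformed connections, and this isomorphism preserves sums \cite[Theorems 6.5, 6.6, 6.12]{AS}. These are Theorems \ref{deform} and \ref{deformsum}.

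\smallskip\noindent
{\it iii\/}) A connection on a finitely generated projective module has a dual. If the module is strong quasi-commutative, the connection extends to the tensor algebra of the module and its dual. Both constructions commute with twists \cite[Theorems 6.18, 6.28, Corollary 6.31, Remark 6.32]{AS}. These are Theorem \ref{dual} and Corollary \ref{tensoralgebra}.

\smallskip
We prove all three parts under the hypotheses of \cite{AS}. Only forms of degree at most one are used, and the one-forms need not be generated by exact ones.

The original proof of {\it i\/}) develops a braided tensor product of linear maps and a braided left Leibniz rule for right connections. Parts {\it ii\/}) and {\it iii\/}) are obtained from explicit manipulations of the twist and a series of commutative diagrams. Barnes, Schenkel and Szabo \cite{BSS1,BSS2} gave a categorical treatment, with both modules strong quasi-commutative. It is built on internal homomorphisms and their evaluation, composition and tensor product morphisms. It also covers quasi-Hopf algebras, which we do not consider. The accounts \cite{LC,Bianchi} for triangular $H$ build on these works.

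\subsubsection*{Categorical aspects of the proof}

Our proof rests on two observations.

The first is that \eqref{intro} has a symmetry. The space $V\otimes W$ carries two right $A$-actions, one for each factor, and $V\oA W$ is the quotient in which they agree. The first summand of \eqref{intro} obeys the Leibniz rule for the first action and is linear for the second. The braiding exchanges the two actions and the two summands, so the second summand behaves in the opposite way. The sum therefore obeys the same Leibniz rule for both actions. This says at once that it descends to $V\oA W$ and that it is a connection. No left Leibniz rule is needed.

The second is that a linear map $V\to W$ extends uniquely to an equivariant map $H\otimes V\to W$, where $H$ is the regular module. A twist does not change the regular module. The deformation of a linear map can thus be defined as the map \emph{with the same extension}. Each compatibility with twisting then becomes an identity between equivariant maps, and such identities are preserved. We never compose or tensor two non-equivariant maps.

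The ingredients are known, and our contribution is the way they are used. The description of $\oA$ by two actions and the arguments for Lemma \ref{modules} belong to the theory of commutative algebras in braided categories \cite{Pa}, \cite[Section 1]{KO}. Lemma \ref{extension} is the standard trivialization of Hopf modules \cite[Section 1.9]{Mo}. The map $D_\FF$ is studied in \cite{KM,AS}, and its interpretation through internal homomorphisms in \cite{BSS1} is the closest antecedent of our second observation. The conjugation formula \eqref{lift} and the use of $\RR$ as a twist in Proposition \ref{rightleft} are due to \cite{AS}. The last rule in \eqref{rules} is obtained there by a direct calculation. No result of \cite{AS,BSS1,BSS2} is assumed.

\subsubsection*{Outline}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:twist} constructs the deformation of linear maps. Section \ref{sec:tensor} collects what we need about braidings and tensor products over $A$. The theorem is proved in Section \ref{sec:con}.

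\section{Preliminaries and notation}\label{sec:prelim}

We work over a commutative unital ring $\K$, and ``linear'' means $\K$-linear. Let $H$ be a Hopf algebra with coproduct $\Delta(\xi)=\xi_1\otimes\xi_2$, counit $\varepsilon$ and antipode $S$. All $H$-modules are left modules, with action $\ra$. The algebra $H$ acts on tensor products through $\Delta$, on $\K$ through $\varepsilon$, and on itself by left multiplication. Linear maps between $H$-modules carry the adjoint actions
\[
\xi\RA P=\xi_1\ra\,\circ\, P\circ S(\xi_2)\ra~,\qquad
\xi\RA^{\cop}P=\xi_2\ra\,\circ\, P\circ S^{-1}(\xi_1)\ra~.
\]
The second is used for left $A$-linear maps and left connections. As in \cite{AS}, it requires $S$ to be invertible.

Throughout, $A$ is an associative unital $H$-module algebra with product $\mu$. A {\bf right module} is an $H$-module $V$ with an equivariant right action $r:V\otimes A\to V$. {\bf Left modules}, with action $\ell$, and {\bf bimodules} are understood in the same equivariant sense. Every canonical projection onto a tensor product over $A$ is denoted by $\pi$, and is equivariant. We often write composition as juxtaposition.

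A {\bf calculus} over $A$ is a bimodule $\Omega$ with an equivariant derivation $\dif:A\to\Omega$. The one-forms of any $H$-covariant differential calculus are an example.

\section{Hopf algebra twists and linear maps}\label{sec:twist}

We recall how a twist acts on equivariant maps, and then reduce arbitrary linear maps to that case.

\subsection{Equivariant maps}

A {\bf twist} is an invertible element $\FF\in H\otimes H$ such that
\[
\FF_{12}(\Delta\otimes\id)\FF=\FF_{23}(\id\otimes\Delta)\FF~,\qquad
(\varepsilon\otimes\id)\FF=1=(\id\otimes\varepsilon)\FF~.
\]
We write $\FF^{-1}=\of^\alpha\otimes\of_\alpha$, with summation understood. The algebra $H$, with counit $\varepsilon$ and coproduct $\FF\Delta(\cdot)\FF^{-1}$, is a Hopf algebra $H^\FF$ whose antipode is conjugate to $S$ \cite[Theorem 2.3.4]{Majid}. Write $X_\star$ for an $H$-module $X$ regarded as an $H^\FF$-module, and $\otimes_\star$ for the tensor product of $H^\FF$-modules. Equivariance means the same for $H$ and for $H^\FF$. The isomorphisms
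\[
\varphi=\FF^{-1}\ra\;:\;X_\star\otimes_\star Y_\star\longrightarrow(X\otimes Y)_\star
\]
are equivariant, and natural with respect to equivariant maps. By the twist axioms, the two ways of using them on a triple product agree, and $\varphi=\id$ when a factor is $\K$. This is Drinfeld's monoidal equivalence \cite{Dr}.

The deformed objects $A_\star$, $V_\star$, $\Omega_\star$ have structure maps $\mu_\star=\mu\varphi$, $r_\star=r\varphi$, $\ell_\star=\ell\varphi$ and $\dif$. The maps $\varphi$ intertwine $r_\star\otimes_\star\id-\id\otimes_\star\ell_\star$ with $r\otimes\id-\id\otimes\ell$. Hence they induce isomorphisms $V_\star\otimes_{A_\star}W_\star\to(V\oA W)_\star$.

\emph{From now on we identify deformed and undeformed tensor products by $\varphi$.} The preceding facts can then be summarized as follows.
\begin{itemize}
\item[(T)] The maps $\mu,r,\ell,\dif,\pi,\varepsilon$ are the same before and after deformation. Sums, composites and tensor products of \emph{equivariant} maps, and the maps they induce on tensor products over $A$, are also the same. An identity between maps built in this way therefore holds for $H$ if and only if it holds for $H^\FF$.
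\end{itemize}
In particular, $A_\star$ is an algebra, $\Omega_\star$ is a calculus over it, modules deform to modules, and the identifications respect the module structures.

\subsection{The deformation of linear maps}

\begin{Lemma}\label{extension}
Let $X,Y,Z$ be $H$-modules, and assume that $S$ is invertible or that $X=\K$. For every linear map $P:X\otimes Y\to Z$ there is a unique equivariant map $X\otimes H\otimes Y\to Z$ that sends $x\otimes1\otimes y$ to $P(x\otimes y)$.
\end{Lemma}
\begin{proof}
The statement is clear if $H$ is made to act on the middle factor alone. That module is isomorphic to the tensor product module through
\[
x\otimes\xi\otimes y\longmapsto\xi\ra(x\otimes1\otimes y)=\xi_1\ra x\otimes\xi_2\otimes\xi_3\ra y~,
\]
which fixes $x\otimes1\otimes y$ and has inverse $x\otimes\xi\otimes y\mapsto S^{-1}(\xi_1)\ra x\otimes\xi_2\otimes S(\xi_3)\ra y$. For $X=\K$, omit the first factor.
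\end{proof}

Taking one of the outer factors to be $\K$, a linear map $P:Y\to Z$ has the equivariant {\bf extensions}
\[
\hat P(\xi\otimes y)=(\xi\RA P)(y)~,\qquad \check P(y\otimes\xi)=(\xi\RA^{\cop}P)(y)~,
\]
the second when $S$ is invertible. Now $H_\star$ is the regular module of $H^\FF$, so the lemma applies to it as well. We define $D_\FF(P):Y_\star\to Z_\star$ to be the linear map whose first extension, formed for $H^\FF$, is $\hat P$. Likewise $D^{\cop}_\FF(P)$ is the map whose second extension is $\check P$. Restoring $\varphi$ and evaluating at $1\in H$ gives
\[
D_\FF(P)=(\of^\alpha\RA P)\circ\of_\alpha\ra~,\qquad
D^{\cop}_\FF(P)=(\of_\alpha\RA^{\cop}P)\circ\of^\alpha\ra~,
\]
so these are the deformation maps of \cite{AS}.

\begin{Proposition}\label{D}
Let $\FF$ be a twist of $H$, and let $Y,Z,U$ be $H$-modules. Then $D_\FF$ is a linear bijection $\Hom_\K(Y,Z)\to\Hom_\K(Y_\star,Z_\star)$ that intertwines the adjoint actions of $H$ and $H^\FF$. For linear $P$ and equivariant $e,e'$,
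\begin{equation}\label{rules}
D_\FF(e)=e~,\qquad D_\FF(ePe')=e\,D_\FF(P)\,e'~,\qquad D_\FF(P\otimes\id_U)=D_\FF(P)\otimes_\star\id_{U_\star}~.
\end{equation}
If $S$ is invertible, the same holds for $D^{\cop}_\FF$, with $\RA^{\cop}$ and $\id_U\otimes P$ in place of $\RA$ and $P\otimes\id_U$.
\end{Proposition}
\begin{proof}
The map $D_\FF$ is a composite of two linear bijections given by Lemma \ref{extension}. Let $m_\xi:H\to H$ be right multiplication by $\xi$, which is equivariant. The extensions of $\xi\RA P$, $e$, $ePe'$ and $P\otimes\id$ are, respectively,
\[
\hat P\,(m_\xi\otimes\id)~,\qquad\varepsilon\otimes e~,\qquad e\,\hat P\,(\id\otimes e')~,\qquad\hat P\otimes\id~,
\]
because these maps are equivariant and have the correct value at $1\in H$. The same formulas hold for $H^\FF$, and by (T) they describe the same maps. The proof for $D^{\cop}_\FF$ is identical, with $H$ as the last factor.
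\end{proof}

\section{Tensor product structure}\label{sec:tensor}

In this section $H$ is quasitriangular. The proofs use only naturality of the braiding and the hexagon identities.

\subsection{Quasitriangular Hopf algebras}

A {\bf quasitriangular structure} is an invertible element $\RR=R^\alpha\otimes R_\alpha$ of $H\otimes H$, with inverse $\oR^\alpha\otimes\oR_\alpha$, such that
\[
\Delta^{\cop}=\RR\,\Delta(\cdot)\,\RR^{-1}~,\qquad(\Delta\otimes\id)\RR=\RR_{13}\RR_{23}~,\qquad(\id\otimes\Delta)\RR=\RR_{13}\RR_{12}~.
\]
We use the following textbook facts \cite[Chapters 2 and 9]{Majid}. The antipode is invertible, $(\id\otimes S)\RR^{-1}=\RR$, and $\RR$ is a twist. There are two braidings,
\[
c_{X,Y}(x\otimes y)=R_\alpha\ra y\otimes R^\alpha\ra x~,\qquad
\bar c_{X,Y}(x\otimes y)=\oR^\alpha\ra y\otimes\oR_\alpha\ra x~.
\]
Let $b$ denote either one and $\bar b$ the other, so that $\bar b_{Y,X}=b_{X,Y}^{-1}$. The map $b$ is equivariant, is natural with respect to equivariant maps, is the identity when a factor is $\K$, and satisfies
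\begin{equation}\label{hex}
b_{X\otimes Y,Z}=(b_{X,Z}\otimes\id)(\id\otimes b_{Y,Z})~,\qquad
b_{X,Y\otimes Z}=(\id\otimes b_{X,Z})(b_{X,Y}\otimes\id)~.
\end{equation}
For any twist $\FF$, the element $\RR^\FF=\FF_{21}\RR\FF^{-1}$ is a quasitriangular structure on $H^\FF$. Its braiding is $\varphi^{-1}c\,\varphi$, so $c$ and $\bar c$ may be added to the list in (T).

For a linear map $P:Y\to Z$ and an $H$-module $X$, set
\begin{equation}\label{lift}
\id_X\otimes_\RR P:=\bar c_{Z,X}\,(P\otimes\id_X)\,c_{X,Y}\;:\;X\otimes Y\longrightarrow X\otimes Z~.
\end{equation}
Since $(\id\otimes\Delta)\RR^{-1}=\RR_{12}^{-1}\RR_{13}^{-1}$ and $(\id\otimes S)\RR^{-1}=\RR$, this map sends $x\otimes y$ to $\oR^\alpha\ra x\otimes(\oR_\alpha\RA P)(y)$.

\begin{Lemma}\label{lifts}
Let $P$ be linear, and let $e$, $e'$ and $f:X\to X'$ be equivariant. Then
\begin{itemize}
\item[(a)] $(f\otimes e)(\id_X\otimes_\RR P)(\id\otimes e')=(\id_{X'}\otimes_\RR ePe')(f\otimes\id)$;
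\item[(b)] $\id_X\otimes_\RR(P\otimes\id_U)=(\id_X\otimes_\RR P)\otimes\id_U$;
\item[(c)] $\id_U\otimes_\RR(\id_X\otimes_\RR P)=\id_{U\otimes X}\otimes_\RR P$.
\end{itemize}
\end{Lemma}
\begin{proof}
Part (a) is naturality. In (b), expand the left side by \eqref{hex}. The factors $\id\otimes\bar c_{U,X}$ and $\id\otimes c_{X,U}$ commute with $P\otimes\id$ and cancel. In (c), the left side equals $(\id\otimes\bar c)\big((\id_U\otimes_\RR P)\otimes\id_X\big)(\id\otimes c)$ by (a) and (b), and this is the right side by \eqref{hex}.
\end{proof}

\subsection{Quasi-commutative algebras and bimodules}

The algebra $A$ is {\bf quasi-commutative} if $\mu c=\mu$, or equivalently $\mu\bar c=\mu$. Call a bimodule {\bf $b$-commutative} if $\ell=rb$. It is {\bf quasi-commutative} if it is $c$-commutative, and {\bf strong quasi-commutative} if it is also $\bar c$-commutative. By (T), twisting preserves these properties.

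For a right module $V$, let $V^b$ be $V$ equipped with $\ell:=rb$. For right modules $V,W$ and a choice of $b$, define two maps $V\otimes W\otimes A\to V\otimes W$ by
\[
\rho_1=(r\otimes\id)(\id\otimes\bar b_{W,A})~,\qquad\rho_2=\id\otimes r~.
\]
We write $t\cdot_i a=\rho_i(t\otimes a)$.

\begin{Lemma}\label{modules}
Let $A$ be quasi-commutative and let $V,W$ be right modules.
\begin{itemize}
\item[(a)] $V^b$ is a bimodule, and $V^b\oA W^b$ is $b$-commutative.
\item[(b)] $V\oA W^b$ is the cokernel of $\rho_1-\rho_2$. If $\rho_1,\rho_2$ are formed with $b$ on $V\otimes W$ and with $\bar b$ on $W\otimes V$, then $b_{V,W}$ interchanges them. It therefore induces an equivariant right $A$-linear isomorphism $V\oA W^b\to W\oA V^{\bar b}$.
\item[(c)] If $\Omega$ is a strong quasi-commutative bimodule, then $b_{\Omega,W}$ induces an equivariant bimodule isomorphism $\sigma_W:\Omega\oA W^b\to W^b\oA\Omega$.
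\end{itemize}
\end{Lemma}
\begin{proof}
(a) The unit acts trivially. Naturality, \eqref{hex} and $\mu b=\mu$ give
\begin{align*}
\ell(\id\otimes r)&=r(\id\otimes\mu b)(b\otimes\id)=r(\ell\otimes\id)~,\\
\ell(\id\otimes\ell)&=r(\ell\otimes\id)(\id\otimes b)=r(\id\otimes\mu)\,b_{A\otimes A,V}=\ell(\mu\otimes\id)~,\\
\pi(\ell\otimes\id)&=\pi(\id\otimes\ell)(b\otimes\id)=\pi(\id\otimes r)\,b_{A,V\otimes W}~.
\end{align*}

(b) The first claim follows from $(\rho_1-\rho_2)(\id\otimes b_{A,W})=r\otimes\id-\id\otimes\ell$. Next,
\[
b_{V,W}\,\rho_1=(\id\otimes r)\,b_{V\otimes A,W}\,(\id\otimes\bar b_{W,A})=\rho_2\,(b_{V,W}\otimes\id)~.
\]
The same identity for $(W,V,\bar b)$ is equivalent to $b_{V,W}\,\rho_2=\rho_1(b_{V,W}\otimes\id)$.

(c) Apply (b) to $\Omega=\Omega^b=\Omega^{\bar b}$. By (a), the left action on both sides is $rb$, so an equivariant right $A$-linear map is also left $A$-linear.
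\end{proof}

\section{Connections}\label{sec:con}

We deform connections, construct their sum, and show that the two operations commute. We then treat dual modules and the tensor algebra.

Fix a calculus $(\Omega,\dif)$. A {\bf connection} on a right module $V$ is a linear map $\nabla:V\to V\oA\Omega$ with
\[
\nabla(va)=(\nabla v)a+v\oA\dif a~.
\]
The connections form a possibly empty affine space $\Con_A(V)$ over $\Hom_A(V,V\oA\Omega)$. On a left module, a {\bf left connection} is a linear map $V\to\Omega\oA V$ with $\nabla(av)=a\nabla v+\dif a\oA v$, and these form the affine space ${}_A\Con(V)$. No equivariance is required of either kind.

\subsection{Twisting a connection}

\begin{Theorem}\label{deform}
Let $H$ be a Hopf algebra with twist $\FF$, and let $V,M$ be right modules. Then $D_\FF$ restricts to an $H^\FF$-module isomorphism $\Hom_A(V,M)_\star\to\Hom_{A_\star}(V_\star,M_\star)$, and to an affine isomorphism
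\[
\Con_A(V)\longrightarrow\Con_{A_\star}(V_\star)~.
\]
If $S$ is invertible, the same holds for $D_\FF^{\cop}$, left modules and left connections.
\end{Theorem}
\begin{proof}
For a linear map $P:V\to M$ put $\delta P=Pr-r(P\otimes\id_A)$, and define $\delta_\star$ in the same way for the deformed modules. By \eqref{rules}, $D_\FF(\delta P)=\delta_\star(D_\FF P)$. Right $A$-linearity is the equation $\delta P=0$. For $M=V\oA\Omega$, the Leibniz rule is the equation $\delta P=\pi(\id\otimes\dif)$. Both right sides are equivariant, hence fixed by $D_\FF$. As $D_\FF$ is injective, each equation holds for $P$ exactly when its deformed version holds for $D_\FF P$. The claims now follow from Proposition \ref{D}. For left modules use $P\ell-\ell(\id_A\otimes P)$.
\end{proof}

With $\varphi$ restored, the deformed connection is $\widetilde D_\FF(\nabla)=\varphi^{-1}\circ D_\FF(\nabla)$.

\subsection{The sum of connections}

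For quasitriangular $H$, call the calculus {\bf quasi-commutative} if $A$ is quasi-commutative and $\Omega$ is strong quasi-commutative. The graded quasi-commutative calculi of \cite{AS} have this property, as one sees by taking one or both forms in their commutation relation to have degree zero.

\begin{Lemma}\label{partial}
Let the calculus be quasi-commutative, let $\nabla$ be a connection on a right module $V$, and let $W$ be a $b$-commutative bimodule. The map
\[
\partial=(\id\otimes\sigma_W)\,\pi\,(\nabla\otimes\id)\;:\;V\otimes W\longrightarrow V\oA W\oA\Omega
\]
satisfies, for all $t\in V\otimes W$ and $a\in A$,
\begin{equation}\label{tworules}
\partial(t\cdot_1a)=\partial(t)\,a+\pi(t)\oA\dif a~,\qquad\partial(t\cdot_2a)=\partial(t)\,a~.
\end{equation}
\end{Lemma}
\begin{proof}
The second rule holds because $\sigma_W$ is right $A$-linear. For the first, let $t=v\otimes w$ and write $\bar b(w\otimes a)=a'\otimes w'$, with summation understood. Then $a'w'=wa$, and $\sigma_W(\dif a'\oA w')=w\oA\dif a$ because $\dif$ is equivariant. Since $t\cdot_1a=va'\otimes w'$,
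\[
\partial(t\cdot_1a)=(\id\otimes\sigma_W)\big(\nabla v\oA a'w'+v\oA\dif a'\oA w'\big)=\partial(t\cdot_2a)+\pi(t)\oA\dif a~.\qedhere
\]
\end{proof}

\begin{Theorem}\label{sum}
Let $(H,\RR)$ be quasitriangular and let the calculus be quasi-commutative. Let $V$ be a right module and $W$ a quasi-commutative bimodule. For any $\nabla_V\in\Con_A(V)$ and $\nabla_W\in\Con_A(W)$ there is a unique connection $\nabla_V\oplus_\RR\nabla_W$ on $V\oA W$ such that
\begin{equation}\label{sumformula}
(\nabla_V\oplus_\RR\nabla_W)\,\pi=(\id\otimes\sigma_W)\,\pi\,(\nabla_V\otimes\id)+\pi\,(\id\otimes_\RR\nabla_W)~.
\end{equation}
On elements, this is formula \eqref{intro}.
\end{Theorem}
\begin{proof}
The first summand is the map $\partial$ of Lemma \ref{partial} for $(V,W,c)$. Let $\partial'$ be the corresponding map for $(W,V^{\bar c},\bar c)$ and $\nabla_W$. By \eqref{lift} and \eqref{hex}, the second summand is
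\[
(\bar c_{W,V}\otimes\id_\Omega)\;\partial'\;c_{V,W}~,
\]
where $\bar c_{W,V}:W\oA V^{\bar c}\to V\oA W$ is the isomorphism of Lemma \ref{modules}(b). Since $c_{V,W}$ interchanges $\cdot_1$ and $\cdot_2$, this summand satisfies \eqref{tworules} with $1$ and $2$ interchanged. The right side $N$ of \eqref{sumformula} therefore satisfies
\[
N(t\cdot_ia)=N(t)\,a+\pi(t)\oA\dif a\qquad\text{for both }i=1\text{ and }i=2~.
\]
Subtracting the two equations shows that $N$ descends to $V\oA W$. The equation for $i=2$ is then the Leibniz rule.
\end{proof}

\begin{Theorem}\label{assoc}
In the setting of Theorem \ref{sum}, let $Z$ be a further quasi-commutative bimodule and let $\nabla_Z\in\Con_A(Z)$. Then
\[
(\nabla_V\oplus_\RR\nabla_W)\oplus_\RR\nabla_Z=\nabla_V\oplus_\RR(\nabla_W\oplus_\RR\nabla_Z)~.
\]
\end{Theorem}
\begin{proof}
The right side is defined, since $W\oA Z$ is quasi-commutative by Lemma \ref{modules}(a). Pull both sides back to $V\otimes W\otimes Z$. We omit the identity maps that accompany $\sigma$. We also omit the projections, which pass through $\otimes_\RR$ by Lemma \ref{lifts}(a). By \eqref{sumformula}, the two sides are
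\begin{gather*}
\sigma_Z\sigma_W(\nabla_V\otimes\id)+\sigma_Z\big((\id_V\otimes_\RR\nabla_W)\otimes\id_Z\big)+\id_{V\otimes W}\otimes_\RR\nabla_Z~,\\
\sigma_{W\oA Z}(\nabla_V\otimes\id)+\id_V\otimes_\RR\big(\sigma_Z(\nabla_W\otimes\id_Z)\big)+\id_V\otimes_\RR(\id_W\otimes_\RR\nabla_Z)~.
\end{gather*}
The first terms agree by \eqref{hex}, the second by Lemma \ref{lifts}(a),(b), and the third by Lemma \ref{lifts}(c).
\end{proof}

\subsection{Twisting the sum}

\begin{Theorem}\label{deformsum}
In the setting of Theorem \ref{sum}, let $\FF$ be a twist of $H$. Then
\[
D_\FF(\nabla_V\oplus_\RR\nabla_W)=D_\FF(\nabla_V)\oplus_{\RR^\FF}D_\FF(\nabla_W)~.
\]
With $\varphi$ restored, this reads $D_\FF(\nabla_V\oplus_\RR\nabla_W)\circ\varphi=\varphi\circ\big(\widetilde D_\FF(\nabla_V)\oplus_{\RR^\FF}\widetilde D_\FF(\nabla_W)\big)$.
\end{Theorem}
\begin{proof}
Equation \eqref{sumformula} has the form
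\[
(\nabla_V\oplus_\RR\nabla_W)\,\pi=e\,(\nabla_V\otimes\id)+e'\,(\nabla_W\otimes\id)\,c~,
\qquad e=(\id\otimes\sigma_W)\,\pi~,\quad e'=\pi\,\bar c~.
\]
The maps $\pi,e,e',c$ are equivariant and, by (T), unchanged by the twist. Apply $D_\FF$ and use \eqref{rules}. The result is the equation that defines $D_\FF(\nabla_V)\oplus_{\RR^\FF}D_\FF(\nabla_W)$.
\end{proof}

\subsection{Dual modules}

Let $V$ be a right module that is finitely generated and projective over $A$. Its dual $V'=\Hom_A(V,A)$ is a left module, with $(a\theta)(v)=a\,\theta(v)$ and the adjoint action of $H$. The evaluation $\ev:V'\otimes V\to A$ is equivariant, and so are the pairings
\[
\langle\omega\oA\theta,v\rangle=\omega\,\theta(v)~,\qquad\langle\theta,v\oA\omega\rangle=\theta(v)\,\omega~.
\]
By projectivity they identify $\Omega\oA V'$ with $\Hom_A(V,\Omega)$, and $V\oA\Omega$ with the left $A$-linear maps $V'\to\Omega$.

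Given a twist, we identify $(V')_\star$ with $(V_\star)'$ by $D_\FF$, using Theorem \ref{deform}. Since $D_\FF(\theta)(v)=\ev\,\varphi(\theta\otimes v)$, the map $\ev$ then joins the list in (T). The identification is left $A_\star$-linear, because the left action is determined by $\ev(\ell\otimes\id)=\mu(\id\otimes\ev)$.

The module $V_\star$ is again finitely generated and projective. Indeed, let $u\in V\oA V'$ correspond to $\id_V$ under the equivariant isomorphism $V\oA V'\cong\Hom_A(V,V)$. Then $u$ is invariant, so it is an equivariant map $\K\to V\oA V'$. By (T), the dual basis identity $r(\id\otimes\ev)(u\otimes v)=v$ holds after deformation too.

\begin{Theorem}\label{dual}
Let $H$ be a Hopf algebra with invertible antipode, and let $V$ be a finitely generated projective right module. The relation
\begin{equation}\label{dualrel}
\langle\nabla'\theta,v\rangle+\langle\theta,\nabla v\rangle=\dif\big(\theta(v)\big)\qquad(\theta\in V',\ v\in V)
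\end{equation}
defines an affine isomorphism $\Con_A(V)\to{}_A\Con(V')$, $\nabla\mapsto\nabla'$, whose linear part is $H$-equivariant. For every twist $\FF$ one has $D^{\cop}_\FF(\nabla')=(D_\FF\nabla)'$, and likewise for the linear part.
\end{Theorem}
\begin{proof}
Given $\nabla$, put $E(\theta,v)=\dif(\theta(v))-\langle\theta,\nabla v\rangle$. The Leibniz rules give
\[
E(\theta,va)=E(\theta,v)\,a~,\qquad E(a\theta,v)=a\,E(\theta,v)+(\dif a)\,\theta(v)~.
\]
So \eqref{dualrel} determines $\nabla'$, and $\nabla'$ is a left connection. Exchanging left and right gives the inverse map. The linear part $P\mapsto P'$ is defined by \eqref{dualrel} with right side zero.

By the uniqueness in Lemma \ref{extension}, relation \eqref{dualrel} is equivalent to the following equality of equivariant maps on $V'\otimes H\otimes V$:
\begin{equation}\label{dualext}
\big\langle\check\nabla'(\theta\otimes\xi),v\big\rangle+\big\langle\theta,\hat\nabla(\xi\otimes v)\big\rangle=\varepsilon(\xi)\,\dif\big(\theta(v)\big)~.
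\end{equation}
By (T) this equality also holds for $H^\FF$, where $\check\nabla'$ and $\hat\nabla$ are the extensions of $D^{\cop}_\FF(\nabla')$ and $D_\FF(\nabla)$. Setting $\xi=1$ there gives the deformed relation \eqref{dualrel} for this pair. The same argument applies to $P$ and $P'$, for which \eqref{dualext}, with right side zero, also says that $\xi\RA^{\cop}P'=(\xi\RA P)'$.
\end{proof}

\subsection{The tensor algebra of a module and its dual}

To add a dual connection to other connections, we first have to convert it into a right connection.

\begin{Proposition}\label{rightleft}
Let $(H,\RR)$ be quasitriangular, let the calculus be quasi-commutative, and let $V$ be a strong quasi-commutative bimodule. Then
\[
\nabla\longmapsto\nabla^L:=c_{V,\Omega}\circ(\oR^\alpha\RA\nabla)\circ\oR_\alpha\ra
\]
is an affine isomorphism $\Con_A(V)\to{}_A\Con(V)$. For every twist $\FF$ one has $D^{\cop}_\FF(\nabla^L)=(D_\FF\nabla)^L$.
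\end{Proposition}
\begin{proof}
Use $\RR$ as a twist. Strong quasi-commutativity says that the deformed products on $A$, $V$ and $\Omega$ are the opposite ones. For example, $v\star a=r\bar c(a\otimes v)=av$. Reversing the two factors thus identifies $V_\star\otimes_{A_\star}\Omega_\star$ with $\Omega\oA V$, and $\Con_{A_\star}(V_\star)$ with ${}_A\Con(V)$. This reversal turns $\varphi^{-1}=\RR\ra$ into $c_{V,\Omega}$, so the first claim is Theorem \ref{deform}.

The second extension of $\nabla^L$ is $c_{V,\Omega}\,\hat\nabla\,\bar c_{V,H}$, because this map is equivariant and has the correct value on $v\otimes1$. By (T), a twist $\FF$ preserves this expression, which gives the second claim.
\end{proof}

\begin{Corollary}\label{tensoralgebra}
In the setting of Proposition \ref{rightleft}, let $V$ be finitely generated and projective as a right $A$-module. Then $V'$ is strong quasi-commutative for the right action $(\theta a)(v)=\theta(av)$. The equation $(\nabla^\vee)^L=\nabla'$ defines an affine isomorphism $\Con_A(V)\to\Con_A(V')$, $\nabla\mapsto\nabla^\vee$. Iterated sums of $\nabla$ and $\nabla^\vee$ define a connection on the tensor algebra over $A$ generated by $V$ and $V'$. This connection does not depend on bracketing, and its construction commutes with twists.
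\end{Corollary}
\begin{proof}
For either braiding $b$, we have on $V'\otimes A\otimes V$
\[
\ev(r\otimes\id)=\ev(\id\otimes rb)=\mu\bar b\,(\ev\otimes\id)(\id\otimes b)=\mu(\id\otimes\ev)(\bar b\otimes\id)=\ev(\ell\bar b\otimes\id)~,
\]
where the third equality uses naturality and \eqref{hex}. Hence $r=\ell\bar b$ on $V'$, and $V'$ is strong quasi-commutative. Theorem \ref{dual} and Proposition \ref{rightleft} now give the isomorphism $\nabla\mapsto\nabla^\vee$, together with $D_\FF(\nabla^\vee)=(D_\FF\nabla)^\vee$.

The tensor algebra is the direct sum of $A$, on which we use $\dif$, and of all tensor products of copies of $V$ and $V'$. These products are quasi-commutative by Lemma \ref{modules}(a). Theorems \ref{sum}, \ref{assoc} and \ref{deformsum} give the remaining claims by induction on the number of factors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{LC} P.~Aschieri, \emph{Cartan structure equations and Levi-Civita connection in noncommutative geometry}, arXiv:2006.02761.

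\bibitem{Bianchi} P.~Aschieri, \emph{Bianchi identities in noncommutative geometry}, arXiv:2608.24536.

\bibitem{AS} P.~Aschieri and A.~Schenkel, \emph{Noncommutative connections on bimodules and Drinfeld twist deformation}, Adv.\ Theor.\ Math.\ Phys.\ {\bf 18} (2014) 513, arXiv:1210.0241.

\bibitem{BSS1} G.~E.~Barnes, A.~Schenkel and R.~J.~Szabo, \emph{Nonassociative geometry in quasi-Hopf representation categories I: Bimodules and their internal homomorphisms}, J.\ Geom.\ Phys.\ {\bf 89} (2015) 111, arXiv:1409.6331.

\bibitem{BSS2} G.~E.~Barnes, A.~Schenkel and R.~J.~Szabo, \emph{Nonassociative geometry in quasi-Hopf representation categories II: Connections and curvature}, J.\ Geom.\ Phys.\ {\bf 106} (2016) 234, arXiv:1507.02792.

\bibitem{Dr} V.~G.~Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math.\ J.\ {\bf 1} (1990) 1419.

\bibitem{DVM} M.~Dubois-Violette and T.~Masson, \emph{On the first-order operators in bimodules}, Lett.\ Math.\ Phys.\ {\bf 37} (1996) 467.

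\bibitem{GZ} A.~Giaquinto and J.~J.~Zhang, \emph{Bialgebra actions, twists, and universal deformation formulas}, J.\ Pure Appl.\ Algebra {\bf 128} (1998) 133.

\bibitem{KO} A.~Kirillov, Jr.\ and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv.\ Math.\ {\bf 171} (2002) 183, arXiv:math/0101219.

\bibitem{KM} P.~Kulish and A.~Mudrov, \emph{Twisting adjoint module algebras}, Lett.\ Math.\ Phys.\ {\bf 95} (2011) 233.

\bibitem{Majid} S.~Majid, \emph{Foundations of Quantum Group Theory}, Cambridge University Press, 1995.

\bibitem{Mo} S.~Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series in Mathematics {\bf 82}, American Mathematical Society, 1993.

\bibitem{Mourad} J.~Mourad, \emph{Linear connections in non-commutative geometry}, Class.\ Quantum Grav.\ {\bf 12} (1995) 965.

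\bibitem{Pa} B.~Pareigis, \emph{On braiding and dyslexia}, J.\ Algebra {\bf 171} (1995) 413.

\end{thebibliography}

\end{document}
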